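\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dD}{\dot{\Delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Global solutions and optimal decay rate for the generalized Oldroyd-B model with stress tensor diffusion in the whole range $0\le\beta\le1$}
\author{Claude}
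\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We study the inviscid Oldroyd-B model in $\R^d$, $d\ge2$, whose only dissipation is $(-\Delta)^\beta\tau$. For every $0\le\beta\le1$, small data in $B^{d/2+|1-2\beta|}_{2,1}$ generate a unique global solution. This settles the case $0\le\beta<\frac12$, left open by Constantin, Wu, Zhao and Zhu. In the whole range of $\beta$ we prove the optimal decay rate for all derivatives, including the highest one, for the largest possible range of decay exponents. We also give a necessary and sufficient condition for the matching lower bound, with no extra regularity. For localized data this condition involves a nonlinear correction to the mean of the stress. Finally, for every $0\le\beta<1$ we show that smallness cannot be removed: large $H^s$ data may have no local solution.
\end{abstract}

\tableofcontents

\section{Introduction}
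The Oldroyd-B system \cite{Old} for an incompressible viscoelastic fluid, with a fractional stress diffusion added, reads
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla p=\dv\tau+\nu_0\Delta u,\qquad \dv u=0,\\[1ex]
\partial_t\tau+u\cdot\nabla\tau+a_0\tau+Q(\nabla u,\tau)+\mu_0(-\Delta)^\beta\tau=D(u).
\end{array}\right.
\end{align}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress tensor $\tau$. We write $(\nabla u)_{ik}=\partial_ku_i$, and $D(u)$, $\Omega$ are the symmetric and antisymmetric parts of $\nabla u$. For a fixed $b\in[-1,1]$ one has $Q=\tau\Omega-\Omega\tau+b(D(u)\tau+\tau D(u))$, that is,
\begin{equation}\label{Q}
Q(G,\tau)=b_-(G\tau+\tau G^T)+b_+(G^T\tau+\tau G),\qquad b_\pm=\tfrac{b\pm1}2 .
\end{equation}

This paper treats the case $\nu_0=a_0=0$, $\mu_0=1$ in $\R^d$, with $d\ge2$ and $0\le\beta\le1$:
\begin{align}\label{eq1}
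\left\{\begin{array}{l}
\partial_tu+\PP(u\cdot\nabla u)=\PP\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\tau+u\cdot\nabla\tau+Q(\nabla u,\tau)+\Lambda^{2\beta}\tau=D(u),\\[1ex]
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{array}\right.
\end{align}
Here $\PP$ is the Leray projector and $\Lambda=(-\Delta)^{1/2}$. We put $z=(u,\tau)$ and $z_0=(u_0,\tau_0)$. All velocities are divergence free and all stresses are symmetric.

\subsection{The Oldroyd-B model}
For $\nu_0>0$, strong solutions of \eqref{eq0} go back to Guillop\'e and Saut \cite{GS}, corotational weak solutions to Lions and Masmoudi \cite{LM}, and the critical Besov theory to Chemin and Masmoudi \cite{CM}. For $\nu_0=0$, $\beta=1$ and $a_0,\mu_0>0$, small global solutions were constructed by Elgindi and Rousset \cite{ER} and by Elgindi and Liu \cite{EL}; see \cite{CLYY} for the limit $a_0\to0$. Tu, Wang and Wen \cite{TWW} treated a two-dimensional model with damping only and without $Q$. Small data results for related fluids with fading memory can be found in \cite{RHN}.

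Constantin, Wu, Zhao and Zhu \cite{CWZZ} proved that \eqref{eq1} is globally well-posed for small data in $H^s$, $s>1+\frac d2$, when $\frac12\le\beta\le1$ and $d=2,3$. The regularity was lowered by Wu and Zhao \cite{WZ} in Besov spaces, and in \cite{LiLY,LuLY} to $H^{d/2+2\beta-1}$ for $\frac12<\beta<1$. The case $0\le\beta<\frac12$ was posed as an open problem in \cite{CWZZ}, and is still listed as open in the recent work of Misio{\l}ek, Wu and Yu \cite{MWY}.

The decay theory of \eqref{eq1} has likewise been restricted to $\beta\ge\frac12$. Wang, Wu, Xu and Zhong \cite{WWXZ} obtained sharp rates for low derivatives and small $L^1$ data. Luo, Luo and Yin \cite{LLY} reached the highest derivative in dimension two. Liang and Luo \cite{LL} considered weak solutions. For $\beta=1$, Chen, Fei, Liu and Wu \cite{CFLW} found an almost necessary and sufficient condition for two-sided bounds on derivatives of order at most $\frac d2$. Its necessity part excludes the endpoint space $\dot B^{-d/2}_{2,\infty}$, which corresponds to $L^1$ data.

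\subsection{Main results}
The linear part of \eqref{eq1} damps the frequency $\xi$ at the rate
$$\lambda(\xi)=\min\{|\xi|^{2\beta},|\xi|^{2-2\beta}\}.$$
The term $Q(\nabla u,\tau)$ costs one derivative in the energy estimate, and for $\beta<\frac12$ the dissipation cannot pay for it. We therefore put $Q$ in the principal part, and symmetrize the resulting quasilinear system by a nonlocal operator acting on the stress alone. This gives one inequality for each dyadic block, from which both global existence and a first decay rate follow. Symbolic symmetrizers are a classical tool, see \cite{Met2}. The cross term in our energy is that of \cite{CWZZ}, used block by block as in Danchin \cite{Dan} and in \cite{WZ}.

To find the exact rate we compare the solution with a linear one, following Wiegner \cite{Wie}. Our condition for the lower bound is of the type used by Brandolese \cite{Bra}. The nonlinear correction at the endpoint is analogous to the one of Miyakawa and Schonbek \cite{MS} for the Navier-Stokes equations.

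We first recall the result to be improved.
\begin{theo}\cite{LLY}\label{th0}
Let $d=2$, $\frac12\le\beta\le1$ and $s>2$. If $z_0\in\dot B^{-1}_{2,\infty}$ is small in $H^s$, then $\|\Lambda^rz(t)\|_{L^2}\le C(1+t)^{-\frac{r+1}{2\beta}}$ for $0\le r\le s$.
\end{theo}
Matching lower bounds are also stated in \cite{LLY} when $z_0\in H^{s+\beta}$ and $\int z_0\,dx\neq0$; see Remark \ref{rem2}.

Throughout the paper we use the exponents
$$\gamma=\max\{\beta,1-\beta\},\quad \kappa=\max\{1-2\beta,0\},\quad s_c=\tfrac d2+|1-2\beta|,\quad \sigma_*=\tfrac d2+\kappa,$$
and the space $\cB=B^{s_c}_{2,1}(\R^d)$. Note that $H^s\hookrightarrow\cB$ for $s>s_c$, in particular for $s>1+\frac d2$.

\begin{theo}\label{th1}
Let $d\ge2$ and $0\le\beta\le1$. There is $\delta>0$ such that, if $\|z_0\|_\cB\le\delta$, then \eqref{eq1} has a unique solution
$$z\in C([0,\infty);\cB)\cap L^1_{loc}([0,\infty);B^{1+d/2}_{2,1}).$$
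It satisfies $\|z(t)\|_\cB\le C\|z_0\|_\cB$, and $\|z(t)\|_\cB\to0$ as $t\to\infty$. If also $z_0\in H^s$, $s>0$, then $z$ is bounded and continuous with values in $H^s$, and $\|z(t)\|_{H^s}\le C_s\|z_0\|_{H^s}$ when $\delta$ is small in terms of $s$. If $0<\beta<1$, then $z(t)$ belongs to every $H^s$ for $t>0$.
\end{theo}

For the decay we fix $0<\sigma\le\sigma_*$ and assume, with no smallness, that
\begin{equation}\label{low}
u_0\in\dot B^{-\sigma}_{2,\infty},\qquad \tau_0\in\dot B^{-\min\{\sigma,d/2\}}_{2,\infty}.
\end{equation}
Let $q=Q(\nabla u,\tau)$ if $\beta>0$, and $q=Q(\nabla u,\tau)+u\otimes u$ if $\beta=0$. With $n=\xi/|\xi|$ and $P=I-n\otimes n$, define
\begin{equation*}
M=\begin{cases}0,&\sigma<\sigma_*,\\ \int_0^\infty\!\int_{\R^d}q\,dx\,dt,&\sigma=\sigma_*,\end{cases}
\qquad
Z(\xi)=\begin{cases}(\hat u_0,\hat\tau_0-M),&\beta\ge\frac12,\\ \hat u_0+i|\xi|^{\kappa}P(\hat\tau_0-M)n,&\beta<\frac12.\end{cases}
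\end{equation*}
We shall see that the integral converges absolutely.

\begin{theo}\label{th2}
Let $d\ge2$, $0\le\beta\le1$, and let $z$ be the solution of Theorem \ref{th1}. Assume \eqref{low} and $z_0\in H^s$, $s>0$. Let $0\le r\le s$; if $0<\beta<1$, any $r\ge0$ is allowed. Then for $t\ge1$,
\begin{align}
\|\Lambda^r(u,\tau)(t)\|_{L^2}&\le Ct^{-\frac{r+\sigma}{2\gamma}},\label{up1}\\
\|\Lambda^r\tau(t)\|_{L^2}&\le Ct^{-\frac{r+\sigma+\kappa}{2\gamma}}\qquad\text{if }\beta<\tfrac12\text{ and }r+\sigma>\beta.\label{up2}
\end{align}
For each of these two bounds, the reverse inequality holds for large $t$, with a positive constant, if and only if
\begin{equation}\label{star}
\liminf_{\varrho\to0}\ \varrho^{-2\sigma}\int_{|\xi|\le\varrho}|Z(\xi)|^2d\xi>0 .
\end{equation}
If the quantity in \eqref{star} tends to $0$, then $C$ can be replaced by $o(1)$ as $t\to\infty$.
\end{theo}

\begin{theo}\label{th3}
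{\rm(i)} Let $0<\beta\le1$, $\|z_0\|_\cB\le\delta$, $\tau_0\in L^1$ and $(1+|x|)u_0\in L^1$. Then \eqref{low} holds with $\sigma=\sigma_*$. Put $M_\infty=\int\tau_0\,dx-M$. For $\beta\ge\frac12$, \eqref{star} holds if and only if $M_\infty\ne0$. For $\beta<\frac12$, it holds if and only if $M_\infty$ is not a multiple of the identity. Moreover,
\begin{equation}\label{trace}
\tr M_\infty=\int_{\R^d}\tr\tau_0\,dx-b\|u_0\|_{L^2}^2 .
\end{equation}
{\rm(ii)} For every $0\le\beta\le1$ there are arbitrarily small data with $\hat z_0\in C_c^\infty(\R^d\setminus\{0\})$ for which \eqref{star} holds with $\sigma=\sigma_*$. Hence \eqref{up1} does not extend to any $\sigma>\sigma_*$.
\end{theo}

\begin{theo}\label{th4}
Let $d\ge2$, $0\le\beta<1$ and $s>1+\frac d2$. There exist $\tau_0\in C_c^\infty$ and arbitrarily small $u_0\in H^s\cap L^1$ such that \eqref{eq1} has no solution in $L^\infty(0,T;H^s)$ for any $T>0$.
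\end{theo}

\begin{rema}
Theorem \ref{th0} is contained in the case $d=2$, $\sigma=1$, $\beta\ge\frac12$ of Theorems \ref{th1} and \ref{th2}. Every rate in Theorem \ref{th2} is attained: if $\tau_0=0$ and $\hat u_0=\epsilon|\xi|^{\sigma-d/2}\mathbf 1_{|\xi|\le1}Pe_1$, then $|Z|\ge|\hat u_0|$ because $M$ is real. For $\beta\ge\frac12$, the existence part of Theorem \ref{th1} is a variant of known results \cite{WZ,LiLY,LuLY}. Theorem \ref{th4} explains why a smallness condition appears even in the local theory of \cite{LuLY}. We do not settle the large data problem for $\beta=1$.
\end{rema}

\begin{rema}\label{rem2}
A nonzero mean does not by itself give the lower bound. Let $d=2$, $\beta\ge\frac12$, $b\ne0$, and let $\phi$ be a radial Gaussian with integral one. Take $u_0=\epsilon\nabla^\perp\phi$ and $\tau_0=\frac b2\|u_0\|_{L^2}^2\phi I$, so that $\int\tau_0\,dx\neq0$. By uniqueness the solution is invariant under rotations, so $M_\infty$ is a multiple of $I$. Then \eqref{trace} gives $M_\infty=0$, and $\|\Lambda^rz\|_{L^2}=o(t^{-\frac{r+1}{2\beta}})$ for all small $\epsilon$. The lower bounds of \cite{LLY} must therefore be read with a smallness threshold that depends on $\hat z_0$ near the origin, as it does in their proof.
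\end{rema}

Section 2 contains the commutator and linear estimates. Theorem \ref{th1} is proved in Section 3, Theorems \ref{th2} and \ref{th3} in Section 4, and Theorem \ref{th4} in Section 5.

\section{Preliminaries}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, $\hat f=\int e^{-ix\cdot\xi}f\,dx$, and $y\odot n=\frac12(y\otimes n+n\otimes y)$.

As in \cite{BCD}, let $\varphi$ be smooth, radial, valued in $[0,1]$ and supported in $\mathcal C=\{\frac34\le|\xi|\le\frac83\}$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Then $\varphi=1$ on $\{\frac43<|\xi|<\frac32\}$. The operator $\dD_j$ has symbol $\varphi(2^{-j}\xi)$, and we abbreviate $f_j=\dD_jf$ when the index is a letter; $z_0,u_0,\tau_0$ always denote the data. We use the norms
$$\|f\|_{B^s_{2,1}}=\|f\|+\sum_{j\ge0}2^{js}\|f_j\|\quad(s>0),\qquad \|f\|_{\dot B^{-\sigma}_{2,\infty}}=\sup_j2^{-j\sigma}\|f_j\|.$$
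Bernstein's inequalities give $\cB\hookrightarrow H^1\cap L^\infty$ and $L^1\hookrightarrow\dot B^{-d/2}_{2,\infty}$. If $A_j$ has symbol $a(2^{-j}\xi)$ with $a\in C_c^\infty$, the mean value theorem applied to its kernel gives
\begin{equation}\label{com0}
\|[A_j,f]g\|\le C2^{-j}\|\nabla f\|_{L^\infty}\|g\|.
\end{equation}

\begin{lemm}\label{Lem1}
For $j\in\mathbb Z$ and $l=0,1$,
\begin{align}
\|[\dD_j,f]\nabla g\|&\le C\|\nabla(f,g)\|_{L^\infty}\sum_{k\ge j-3}\|(f_k,g_k)\|,\label{com1}\\
\Big(\sum_{j\ge0}\|[\dD_j,f]\nabla g\|^2\Big)^{1/2}&\le C\|f\|_{B^{1+d/2}_{2,1}}\|g\|,\label{com2}\\
\|\dD_j(f\nabla^lg)\|&\le C2^{jd/2}\|(f,g)\|\sum_{k\ge j-2}2^{lk}\|(f_k,g_k)\|.\label{prod}
\end{align}
\end{lemm}
\begin{proof}
Let $f^>=\sum_{k\ge j-3}f_k$. The spectrum of $f-f^>$ lies in $\{|\xi|\le2^j/6\}$, so
$$[\dD_j,f]\nabla g=\sum_{|k-j|\le2}[\dD_j,f-f^>]\nabla g_k-f^>\nabla g_j+\sum_{k\ge j-3}\dD_j(f_k\nabla g).$$
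By \eqref{com0} and $\|f^>\|_{L^\infty}\le C2^{-j}\|\nabla f\|_{L^\infty}$, the first two terms have norm at most $C\|\nabla f\|_{L^\infty}\sum_{|k-j|\le2}\|g_k\|$. This proves \eqref{com1}. Writing $f_k\nabla g=\nabla(f_kg)-g\nabla f_k$, we get
$$\Big(\sum_{j\le k+3}\|\dD_j(f_k\nabla g)\|^2\Big)^{1/2}\le C2^k\|f_k\|_{L^\infty}\|g\|,$$
and summation over $k\ge-3$ gives \eqref{com2}.

Finally, $f\nabla^lg=\sum_k\big(f_k\sum_{m\le k}\nabla^lg_m+\nabla^lg_k\sum_{m<k}f_m\big)$. The $k$-th term has $L^1$ norm at most $C2^{lk}\|(f,g)\|\|(f_k,g_k)\|$ and is annihilated by $\dD_j$ if $k\le j-3$. Bernstein's inequality gives \eqref{prod}.
\end{proof}

For $z=(u,\tau)$ and $w=(v,\theta)$ put
$$\cL w=(\PP\dv\theta,\ D(v)-\Lambda^{2\beta}\theta),\qquad \cA(z)w=(\PP(u\cdot\nabla v),\ u\cdot\nabla\theta+Q(\nabla v,\tau)).$$
Then \eqref{eq1} becomes $\partial_tz=\cL z+\cN$ with $\cN=-\cA(z)z$. We use the same letter for a Fourier multiplier and its symbol. Thus $\cL(f,g)=(iPg\xi,\ if\odot\xi-|\xi|^{2\beta}g)$ on pairs with $f\cdot\xi=0$ and $g=g^T$.

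\begin{lemm}\label{Lem2}
For $\xi\neq0$ and $t\ge0$, we have $e^{-t|\xi|^{2\beta}}|y|\le|e^{t\cL}y|\le Ce^{-ct\lambda(\xi)}|y|$.
\end{lemm}
\begin{proof}
Let $(f,g)=e^{t\cL}y$. The lower bound follows from
\begin{equation}\label{en}
\tfrac12\tfrac d{dt}|(f,g)|^2=-|\xi|^{2\beta}|g|^2 .
\end{equation}
The quantity $J=\mathrm{Re}\,(g:\overline{if\odot\xi})$ satisfies $J'=\frac12|\xi|^2|f|^2-|\xi|^{2\beta}J-|Pg\xi|^2$. Since $\lambda\le|\xi|$, we have $E:=|(f,g)|^2-\frac12\lambda|\xi|^{-2}J\approx|(f,g)|^2$. Using $\lambda\le|\xi|^{2\beta}$ and $\lambda|\xi|^{2\beta-1}|f||g|\le\frac\lambda4|f|^2+|\xi|^{2\beta}|g|^2$, we get $E'\le-|\xi|^{2\beta}|g|^2-\frac\lambda8|f|^2\le-c\lambda E$.
\end{proof}

We next isolate the slowly decaying modes. If $\beta\ge\frac12$, let $\cP=I$. If $\beta<\frac12$, let $\cP=0$ for $|\xi|^\kappa>\frac12$. For $|\xi|^\kappa\le\frac12$, let $\mu_1<\mu_2$ be the roots of $\mu^2-|\xi|^{2\beta}\mu+\frac12|\xi|^2=0$, and set
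\begin{equation}\label{Pdef}
\cP(f,g)=(U,\ i\mu_2^{-1}U\odot\xi),\qquad U=\frac{\mu_2f+iPg\xi}{\mu_2-\mu_1}.
\end{equation}
In this region $\mu_2\approx\mu_2-\mu_1\approx|\xi|^{2\beta}$ and $\mu_1\approx|\xi|^{2\gamma}$. Also $\mu_2|\xi|^{-2\beta}\to1$ as $\xi\to0$.

\begin{lemm}\label{Lem3}
$\cP$ is a projection commuting with $\cL$. For $0<|\xi|\le2$,
$$|\cP(f,g)|\le C(|f|+|\xi|^\kappa|g|),\qquad |\cL\cP y|\le C|\xi||\cP y|,\qquad |e^{t\cL}(I-\cP)|\le Ce^{-ct|\xi|^{2\beta}}.$$
If $\beta<\frac12$ and $|\xi|^\kappa\le\frac12$, then $\cL\cP=-\mu_1\cP$, and the stress component of $\cP y$ has modulus $\approx|\xi|^\kappa|\cP y|$.
\end{lemm}
\begin{proof}
By Lemma \ref{Lem2}, only the case $\beta<\frac12$, $|\xi|^\kappa\le\frac12$ needs an argument. The relations $\mu_1+\mu_2=|\xi|^{2\beta}$ and $\mu_1\mu_2=\frac12|\xi|^2$ give $\cP^2=\cP$ and $\cP\cL=\cL\cP=-\mu_1\cP$. The bounds on $\cP$ are read off from \eqref{Pdef}. On the invariant subspace $\ker\cP$ we have $|f|\le C|g|$, so \eqref{en} gives the decay of $e^{t\cL}(I-\cP)$.
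\end{proof}

\section{Global solutions with $0\le\beta\le1$}
Let $\lambda_j=\min\{4^{\beta j},4^{(1-\beta)j}\}$. Then
\begin{equation}\label{lam}
\lambda_j=4^{\gamma j}\ge4^j\quad(j\le0),\qquad 1\le\lambda_j\le2^j,\quad \lambda_j2^{js_c}=2^{j(1+d/2)}\quad(j\ge0).
\end{equation}
We begin with the algebraic fact behind the proof. The space $\mathbb S$ of real symmetric matrices carries the inner product $T:T'$.

\begin{lemm}\label{Lem4}
For small $a\in\mathbb S$ and $|n|=1$ there is a self-adjoint map $S(a,n)$ of $\mathbb S$, smooth in $(a,n)$ and even in $n$, such that $S(0,n)=I$ and
\begin{equation}\label{Sid}
S(a,n)\big(y\odot n-Q(y\otimes n,a)\big)=y\odot n\qquad\text{for all }y\perp n .
\end{equation}
\end{lemm}
\begin{proof}
The map $\Pi T=2(PTn)\odot n$ is the orthogonal projection onto $\{y\odot n:y\perp n\}$. Let $KT=Q(2(PTn)\otimes n,a)$. Then $K=K\Pi$ and $K(y\odot n)=Q(y\otimes n,a)$. By \eqref{Q}, for any $a\in\mathbb S$ and $y\perp n$,
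\begin{equation}\label{acoustic}
PQ(y\otimes n,a)n=b_-(n\cdot an)y+b_+Pay .
\end{equation}
Hence $K(y\odot n):(y'\odot n)=b_-(n\cdot an)\,y\cdot y'+b_+\,y'\cdot ay$ is symmetric in $y,y'\perp n$. This means that $\Pi K=K^*\Pi$. Set
$$S=(I-K^*)^{-1}(I-\Pi K)(I-K)^{-1}.$$
This map is self-adjoint, and $S(I-K)\Pi=(I-K^*)^{-1}(\Pi-K^*\Pi)=\Pi$, which is \eqref{Sid}.
\end{proof}

Fix a real radial $\tilde\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\mathcal C$. Let $H(a,\cdot)$ be the inverse Fourier transform of $\tilde\varphi(\xi)(S(a,\xi/|\xi|)-I)$. It is real, even and self-adjoint, and $H(0,\cdot)=0$. Both $H$ and $\partial_aH$ are bounded in the Schwartz class for small $a$. For $\tau$ small in $L^\infty$, define a self-adjoint operator on $L^2(\R^d;\mathbb S)$ by
$$S_j\theta(x)=\theta(x)+2^{jd}\int H\Big(\frac{\tau(x)+\tau(x')}2,\,2^j(x-x')\Big)\theta(x')\,dx'.$$

\begin{lemm}\label{Lem5}
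Let $\dv u=0$ and $D_t=\partial_t+u\cdot\nabla$. In the operator norm of $L^2$,
\begin{equation}\label{S1}
\|S_j-I\|\le C\|\tau\|_{L^\infty},\qquad \|[D_t,S_j]\|\le C(\|D_t\tau\|_{L^\infty}+\|\nabla u\|_{L^\infty}).
\end{equation}
If $v$ is divergence free with spectrum in $2^j\mathcal C$, then
\begin{equation}\label{S2}
\|S_j(D(v)-Q(\nabla v,\tau))-D(v)\|\le C\|\nabla\tau\|_{L^\infty}\|v\|.
\end{equation}
\end{lemm}
\begin{proof}
Let $\Phi(x)=2^{jd}(1+2^j|x|)^{-d-2}$. The kernel of $S_j-I$ is bounded by $C\|\tau\|_{L^\infty}\Phi(x-x')$. The kernel of $[D_t,S_j]$ is obtained from it by applying $\partial_t+u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'}$. It equals
$$2^{jd}\Big(\partial_aH\cdot\frac{D_t\tau(x)+D_t\tau(x')}2+2^j(u(x)-u(x'))\cdot\nabla H\Big),$$
which is bounded by $C(\|D_t\tau\|_{L^\infty}+\|\nabla u\|_{L^\infty})\Phi(x-x')$. Young's inequality gives \eqref{S1}.

For \eqref{S2}, fix $x$ and replace $\tau(x')$ by $\tau(x)$, both in $H$ and in $Q(\nabla v(x'),\tau(x'))$. By \eqref{Sid} with the constant matrix $a=\tau(x)$, the value of $S_j(D(v)-Q(\nabla v,\tau))$ at $x$ becomes exactly $D(v)(x)$. The error made is at most $C\|\nabla\tau\|_{L^\infty}\int|x-x'|\Phi(x-x')|\nabla v(x')|dx'$. Its $L^2$ norm is at most $C\|\nabla\tau\|_{L^\infty}2^{-j}\|\nabla v\|$.
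\end{proof}

To construct solutions we use the regularized system
\begin{equation}\label{eqe}
\partial_tz+\cA(z)z=\cL z+\varepsilon\Delta z,\qquad 0\le\varepsilon\le1.
\end{equation}
In the next two propositions $z$ solves \eqref{eqe} on $[0,T]$. It belongs to the class of Theorem \ref{th1} if $\varepsilon=0$, and to $C([0,T];H^m)$ with $m>\frac d2+3$ if $\varepsilon>0$. We assume that $\|\tau\|_{L^\infty}\le\eta$ for a small $\eta=\eta(d,\beta)$, and put
$$V=\|\nabla z\|_{L^\infty}+\varepsilon\|\Delta\tau\|_{L^\infty},$$
where the last term is absent if $\varepsilon=0$. Constants do not depend on $\varepsilon$, $j$ or $T$.

\begin{prop}\label{prop1}
Let $j\ge0$. Let $w=(v,\theta)$ have spectrum in $2^j\mathcal C$ and solve $\partial_tw+\cA(z)w=\cL w+\varepsilon\Delta w+R$, with $R\in L^1(0,T;L^2)$. There is a functional $E_j\approx\|w\|^2$ such that
\begin{equation}\label{block}
\tfrac d{dt}E_j+c(\lambda_j+\varepsilon4^j)E_j\le CVE_j+C\|R\|E_j^{1/2}.
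\end{equation}
\end{prop}
\begin{proof}
For $\beta\ge\frac12$ we replace $S_j$ by $I$. With a small $k_0>0$, set
$$E_j=\|v\|^2+\langle S_j\theta,\theta\rangle-2k_0\lambda_j4^{-j}\langle\theta,D(v)\rangle .$$
By \eqref{lam} and \eqref{S1}, $E_j\approx\|w\|^2$. Since $\dv u=\dv v=0$ and $S_j$ is self-adjoint,
\begin{align*}
\tfrac12\tfrac d{dt}\big(\|v\|^2+\langle S_j\theta,\theta\rangle\big)&+\varepsilon\|\nabla v\|^2+\langle S_j(\Lambda^{2\beta}-\varepsilon\Delta)\theta,\theta\rangle\\
&=\langle S_j(D(v)-Q(\nabla v,\tau))-D(v),\theta\rangle+\tfrac12\langle[D_t,S_j]\theta,\theta\rangle+O(\|R\|\|w\|).
\end{align*}
By \eqref{S1}, the last term on the left is at least $(c-C\eta)(4^{\beta j}+\varepsilon4^j)\|\theta\|^2$.

If $\beta<\frac12$, then $\|\Lambda^{2\beta}\tau\|_{L^\infty}\le C\|\tau\|_{W^{1,\infty}}$, so the stress equation gives $\|D_t\tau\|_{L^\infty}\le C(\eta+V)$. In particular $\partial_t\tau\in L^1(0,T;L^\infty)$, which justifies the differentiation above. By Lemma \ref{Lem5}, the first two terms on the right are at most $C\eta\|\theta\|^2+CV\|w\|^2$. If $\beta\ge\frac12$, they are at most $C\eta2^j\|v\|\|\theta\|$, and $4^j=\lambda_j4^{\beta j}$. In both cases
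\begin{align}\label{b1}
\tfrac d{dt}\big(\|v\|^2+\langle S_j\theta,\theta\rangle\big)+c4^{\beta j}\|\theta\|^2+c\varepsilon4^j\|w\|^2\le C\eta\lambda_j\|v\|^2+CV\|w\|^2+C\|R\|\|w\|.
\end{align}

Next,
\begin{align*}
\tfrac d{dt}\langle\theta,D(v)\rangle={}&\tfrac12\|\nabla v\|^2-\langle Q(\nabla v,\tau)+\Lambda^{2\beta}\theta-2\varepsilon\Delta\theta,D(v)\rangle\\
&-\|\PP\dv\theta\|^2+J+O(2^j\|R\|\|w\|),
\end{align*}
where $J=\langle\PP\dv\theta,u\cdot\nabla v\rangle-\langle u\cdot\nabla\theta,D(v)\rangle$. Let $A$ be $\PP\dv$ composed with the multiplier $\tilde\varphi(2^{-j}\xi)$. Then $J=\langle[A,u\cdot\nabla]\theta,v\rangle$, and \eqref{com0} gives $|J|\le C2^jV\|w\|^2$. We multiply by $\lambda_j4^{-j}\le2^{-j}$ and use $\lambda_j\le4^{\beta j}$ and $\lambda_j4^{\beta j}\le4^j$. For small $\eta$ this yields
\begin{equation}\label{b2}
-\lambda_j4^{-j}\tfrac d{dt}\langle\theta,D(v)\rangle+c\lambda_j\|v\|^2\le C4^{\beta j}\|\theta\|^2+C(\varepsilon4^j+V)\|w\|^2+C\|R\|\|w\|.
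\end{equation}
Add $2k_0$ times \eqref{b2} to \eqref{b1}, and choose first $k_0$ and then $\eta$ small.
\end{proof}

For $N\ge0$ let $W_j(t)=(1+t\min\{\lambda_j,1\})^N$, and define
\begin{gather*}
X_j^N=\sup_{[0,T]}W_j\|z_j\|+(\lambda_j+\varepsilon4^j)\int_0^TW_j\|z_j\|dt,\\
\cX=\cX(T)=\Big(\sum_{j<0}(X_j^0)^2\Big)^{1/2}+\sum_{j\ge0}2^{js_c}X_j^0 .
\end{gather*}

\begin{prop}\label{prop2}
For $j\ge0$,
\begin{align}
X_j^N&\le C_N\|z_j(0)\|+C_N\int_0^TW_jV\sum_{k\ge j-3}\|z_k\|dt,\label{h0}\\
X_j^N&\le C_N\|z_j(0)\|+C_N\cX\sum_{k\ge j-3}X_k^N.\label{h1}
\end{align}
For $j<0$,
\begin{equation}\label{l1}
X_j^N\le C_N\|z_j(0)\|+C_N\cX\Big(\sum_{j-2\le k<0}2^{(j-k)d/2}X_k^N+2^{jd/2}\sum_{k\ge0}2^{ks_c}X_k^N\Big).
\end{equation}
\end{prop}
\begin{proof}
Write $\lambda_j^\varepsilon=\lambda_j+\varepsilon4^j$. We claim that
\begin{equation}\label{duh}
\|z_j(t)\|\le Ce^{-c\lambda^\varepsilon_jt}\|z_j(0)\|+C\int_0^te^{-c\lambda^\varepsilon_j(t-t')}F_j(t')dt',
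\end{equation}
where
$$F_j=V\sum_{k\ge j-3}\|z_k\|\quad(j\ge0),\qquad F_j=2^{jd/2}\|z\|\sum_{k\ge j-2}2^k\|z_k\|\quad(j<0).$$
For $j\ge0$, apply Proposition \ref{prop1} to $w=z_j$ and $R=-[\dD_j,\cA(z)]z$, and use \eqref{com1}. For $j<0$, use Duhamel's formula, Lemma \ref{Lem2} and \eqref{prod}.

Since $W_j(t)\le W_j(t-t')W_j(t')$, \eqref{duh} gives $X_j^N\le C_N(\|z_j(0)\|+\int_0^TW_jF_j\,dt)$. This proves \eqref{h0}. Now $W_j\le C_NW_k$ for $k\ge j-3$, and by \eqref{lam},
\begin{equation}\label{V}
V\le C\|z\|+C\sum_{k\ge0}\lambda_k^\varepsilon2^{ks_c}\|z_k\|.
\end{equation}
The first term is at most $C\cX$ in $L^\infty(0,T)$, and the second is at most $C\cX$ in $L^1(0,T)$. As $\lambda_k\ge c$ for $k\ge-3$, we obtain \eqref{h1}. For \eqref{l1}, use $\int_0^TW_k\|z_k\|dt\le\lambda_k^{-1}X_k^N$, together with $2^k\lambda_k^{-1}\le2^{-kd/2}$ for $k<0$ and $2^k\lambda_k^{-1}\le2^{ks_c}$ for $k\ge0$.
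\end{proof}

{\bf The proof of Theorem \ref{th1}:}

\emph{Uniform bounds.} For $\varepsilon>0$ we solve \eqref{eqe} with data $e^{\varepsilon\Delta}z_0$. Let $m>\frac d2+3$. The map $z\mapsto\cA(z)z$ is quadratic from $H^m$ to $H^{m-1}$, and $e^{t(\cL+\varepsilon\Delta)}:H^{m-1}\to H^m$ has norm $O(t^{-1/2})$ for small $t$. The contraction principle gives a unique solution in $H^m$, which persists while its $H^m$ norm stays bounded.

As long as $\|\tau\|_{L^\infty}\le\eta$, we sum \eqref{h1} and \eqref{l1} with $N=0$, using Young's inequality for sequences, and get
$$\cX(T)\le C\|z_0\|_\cB+C\cX(T)^2 .$$
Here $\cX$ is continuous, $\cX(0)\le C\|z_0\|_\cB$ and $\|\tau\|_{L^\infty}\le C\cX$. So there is $\delta_0>0$ such that $\|z_0\|_\cB\le\delta_0$ implies, on the whole interval of existence,
\begin{equation}\label{Xb}
\cX(T)\le C\|z_0\|_\cB,\qquad \|\tau\|_{L^\infty}\le\eta/2 .
\end{equation}
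For $0<s\le m$ let $\mathcal H_s(T)=\sup_{[0,T]}\|z\|+(\sum_{j\ge0}4^{js}(X_j^0)^2)^{1/2}$. From $\frac d{dt}\|z\|^2\le CV\|z\|^2$, \eqref{h0} and Minkowski's inequality, we get $\mathcal H_s(T)\le C_s\|z_0\|_{H^s}+C_s\int_0^TV\mathcal H_s\,dt$. By \eqref{V} and Gronwall's lemma,
\begin{equation}\label{Hs}
\mathcal H_s(T)\le C_se^{C_sT}\|z_0\|_{H^s}.
\end{equation}
The case $s=m$, applied to the mollified data, shows that the solutions $z^\varepsilon$ are global and lie in every $H^m$.

\emph{Existence.} The family $z^\varepsilon$ is bounded in $L^\infty(0,\infty;H^1\cap L^\infty)$, and $\partial_tz^\varepsilon$ is bounded in $L^\infty(0,\infty;H^{-1})$. By the Arzel\`a-Ascoli and Rellich theorems, a subsequence converges in $C([0,T];L^2_{loc})$ for every $T$, and weakly in $H^1$ at each time. The limit $z$ solves \eqref{eq1}. By Fatou's lemma it satisfies \eqref{Xb} and \eqref{Hs} with $\varepsilon=0$. In particular $z\in L^1_{loc}([0,\infty);B^{1+d/2}_{2,1})$.

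Each $z_j$ is Lipschitz from $[0,\infty)$ to $L^2$ and $\|z_j\|$ is integrable, so $\|z_j(t)\|\to0$. Dominated convergence in $j$ shows that $z\in C([0,\infty);\cB)$ and $\|z(t)\|_\cB\to0$. In the same way, $z$ is continuous in $H^s$ if $z_0\in H^s$.

\emph{Uniqueness.} Let $z'$ be another solution in the same class, not necessarily small. Put $w=z-z'$ and $\Theta=\|(z,z')\|_{B^{1+d/2}_{2,1}}\in L^1_{loc}$. Then $\partial_tw+\cA(z)w=\cL w-\cA(w)z'$. For $j\geq 0$, Proposition \ref{prop1} applies to $w_j$ with $R=-[\dD_j,\cA(z)]w-\dD_j\cA(w)z'$. By \eqref{com2}, the $\ell^2(L^2)$ norm of these remainders is at most $C\Theta\|w\|$. For $w^\ell=\sum_{j<0}w_j$,
$$\tfrac d{dt}\|w^\ell\|^2\le C\|w\|\,\|\cA(z)w+\cA(w)z'\|_{H^{-1}}\le C\Theta\|w\|^2 .$$
Integrating and summing, we find $\|w(t)\|^2\le C\int_0^t\Theta\|w\|^2dt'$. Hence $w=0$.

\emph{Higher regularity.} Choose $\delta$ so small that $\|z(t)\|_\cB\le\delta_0$ for all $t$. By uniqueness, all the estimates above can then be restarted at any time. From \eqref{h1} and \eqref{Xb} with $N=0$, the high frequency part of $\mathcal H_s$ is at most $C_s\|z_0\|_{H^s}+C_s\cX\mathcal H_s$. For the low frequencies, \eqref{l1} can be refined when $s<s_c$: in $F_j$, the terms with $k\ge0$ are also bounded in $L^1(0,T)$ by $C2^{jd/2}\cX\sup_{[0,T]}\|z\|$. Hence $(\sum_{j<0}(X_j^0)^2)^{1/2}\le C\|z_0\|+C\cX\mathcal H_s$ for small $\cX$, and altogether
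$$\mathcal H_s\le C_s\|z_0\|_{H^s}+C_s\cX\mathcal H_s .$$
This gives the uniform $H^s$ bound when $\cX$ is small in terms of $s$. In general we restart at a large time, using $\|z(t)\|_\cB\to0$.

Finally, $\lambda_j\int_0^T\|z_j\|^2dt\le(X_j^0)^2$. So \eqref{Hs} shows that $H^s$ data give $z(t)\in H^{s+1-\gamma}$ for almost every $t$. If $0<\beta<1$, then $\gamma<1$, and iteration gives $z(t)\in H^s$ for all $s$ and all $t>0$.
\hfill$\Box$

\section{Optimal decay rate with $0\le\beta\le1$}
In this section $z$ is as in Theorem \ref{th2}. Put
$$\rho=\rho(t)=(1+t)^{-\frac1{2\gamma}},\qquad \omega_j=\omega_j(t)=(1+2^j/\rho)^{-1},\qquad [f]_r=\sum_{j<0}2^{jr}\|f_j\|.$$
The function $\rho^p$ is integrable in time whenever $p>2$. For $j<0$ we have $\omega_j^{-2\gamma}\approx1+t\lambda_j$. Therefore, for $0<a<N$ and $0\le t'\le t$,
\begin{equation}\label{om}
\sum_{j<0}2^{ja}\omega_j^N\le C\rho^a,\qquad 2^j\omega_j\le\rho,\qquad e^{-c\lambda_j(t-t')}\omega_j(t')^N\le C_N\omega_j(t)^N .
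\end{equation}
We say that $(H_\alpha)$ holds if $[z(t)]_r\le C_r\rho^{r+\alpha}$ for all $r\ge0$ and $t\ge0$. We first obtain an initial rate, and show that high frequencies are negligible.

\begin{prop}\label{prop3}
Let $0<\alpha<\frac d2$ and $\alpha\le\sigma$. Then $(H_\alpha)$ holds, and for every $N$,
\begin{equation}\label{high}
\sum_{j\ge0}2^{js_c}\|z_j(t)\|+\Big(\sum_{j\ge0}4^{js}\|z_j(t)\|^2\Big)^{1/2}\le C_N(1+t)^{-N}.
\end{equation}
If $0<\beta<1$ and $t\ge1$, then \eqref{high} holds for every $s>0$.
\end{prop}
\begin{proof}
By \eqref{low}, $z_0\in\dot B^{-\alpha}_{2,\infty}$. By \eqref{duh}, $\|z_j(t)\|\le C\|z_j(0)\|+Ct2^{jd/2}$ for $j<0$. So $z$ is locally bounded in time in $\dot B^{-\alpha}_{2,\infty}$. Together with \eqref{Xb} and \eqref{Hs}, this shows that
$$\mathcal Y(T)=\sup_{j<0}2^{-j\alpha}X_j^N+\sum_{j\ge0}2^{js_c}X_j^N+\Big(\sum_{j\ge0}4^{js}(X_j^N)^2\Big)^{1/2}$$
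is finite. Since $\alpha<\frac d2$, \eqref{h1} and \eqref{l1} give
\begin{equation}\label{Y}
\mathcal Y(T)\le C'\|z_0\|_{\dot B^{-\alpha}_{2,\infty}\cap\cB\cap H^s}+C'\cX\,\mathcal Y(T),\qquad C'=C'(N,\alpha,s).
\end{equation}
As $\|z(t)\|_\cB\to0$, we can move the initial time so that $C'\cX\le\frac12$. Then $\mathcal Y$ is bounded independently of $T$. This gives \eqref{high}, and $\|z_j\|\le C_N2^{j\alpha}(1+t\lambda_j)^{-N}$ for $j<0$. Since $N$ is arbitrary, $(H_\alpha)$ follows from \eqref{om}. For the last assertion, start at $t=1$.
\end{proof}

Suppose that $(H_\alpha)$ holds for some $\alpha>0$. Using it with $r=l$ and $r=l+N$, together with \eqref{high}, we get $\|z\|\le C\rho^\alpha$ and $\sum_{k\ge j-2}2^{lk}\|z_k\|\le C_N\rho^{l+\alpha}\omega_j^N$ for $j<0$ and $l=0,1$. Thus \eqref{prod} gives, for all $N$ and $j<0$,
\begin{equation}\label{NL}
\|\dD_jQ(\nabla u,\tau)\|\le C_N2^{jd/2}\rho^{1+2\alpha}\omega_j^N,\qquad \|\dD_j(u\otimes z)\|\le C_N2^{jd/2}\rho^{2\alpha}\omega_j^N .
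\end{equation}
We also record a consequence of \eqref{om} and Lemma \ref{Lem2}. If $\|f_j(t)\|\le C_N2^{ja}\rho^p\omega_j^N$ for all $N$ and $j<0$, and if $0<a'\le a$, then
\begin{equation}\label{Duh}
\Big[\int_T^te^{(t-t')\cL}f(t')dt'\Big]_r\le C_r\,\rho(t)^{r+a'}\int_T^\infty\rho^{p+a-a'}dt',\qquad 0\le T\le t,\ r\ge0 .
\end{equation}

\begin{prop}\label{prop4}
$(H_\sigma)$ holds. For every $r\ge0$,
\begin{equation}\label{slow}
[\cP(z-e^{t\cL}z_0)]_r\le C\rho^{r+\min\{\sigma_*,3\sigma/2\}},\qquad [(I-\cP)z]_r=o(\rho^{r+\sigma}).
\end{equation}
If $r+\sigma>\beta$, then $[(I-\cP)z]_r=o(\rho^{r+\sigma+\kappa})$.
\end{prop}
\begin{proof}
\emph{The linear part.} Since $\min\{\sigma,\frac d2\}+\kappa\ge\sigma$, Lemma \ref{Lem3} and \eqref{low} give $\|\dD_j\cP z_0\|\le C2^{j\sigma}$ for $j<0$. Hence $[e^{t\cL}\cP z_0]_r\le C\rho^{r+\sigma}$.

The terms containing $I-\cP$ occur only for $\beta<\frac12$. In that case, for $l\ge0$,
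\begin{equation}\label{fast}
\sum_{j<0}2^{ja}e^{-ct4^{\beta j}}=o(\rho^{a+l\kappa})\qquad\text{if }a>l\beta .
\end{equation}
Indeed, the sum is exponentially small if $\beta=0$, and otherwise it is $O(t^{-a/(2\beta)})=O(\rho^{a+\kappa a/\beta})$. Take $a=r+\min\{\sigma,\frac d2\}$. Use $l=0$ or $1$ when $\sigma\le\frac d2$, and $l=2$ when $\sigma>\frac d2$. By Lemma \ref{Lem3}, $[e^{t\cL}(I-\cP)z_0]_r$ is $o(\rho^{r+\sigma})$, and it is $o(\rho^{r+\sigma+\kappa})$ if $r+\sigma>\beta$.

\emph{The nonlinear part.} Assume $(H_\alpha)$, and let $\alpha'=\min\{\sigma_*,3\alpha/2\}$ and $w=z-e^{t\cL}z_0=\int_0^te^{(t-t')\cL}\cN dt'$. Since $u\cdot\nabla z=\dv(z\otimes u)$, \eqref{NL} and Lemma \ref{Lem3} give
$$\|\dD_j\cP\cN\|\le C_N\big(2^{j\sigma_*}\rho^{1+2\alpha}+2^{j(1+d/2)}\rho^{2\alpha}\big)\omega_j^N .$$
We apply \eqref{Duh} to the two contributions with $a'=\alpha'$. In both, $p+a-a'\ge2+\frac\alpha2$. Therefore
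\begin{equation}\label{w1}
[\cP w]_r\le C\rho^{r+\alpha'}.
\end{equation}
For $\beta<\frac12$ we use $\|\dD_j\cN\|\le C_N2^{jd/2}\rho^{1+2\alpha}\omega_j^N$ and split the time integral at $t/2$:
$$[(I-\cP)w]_r\le C\sum_{j<0}2^{j(r+d/2)}e^{-ct4^{\beta j}}\int_0^{t}\rho^{1+2\alpha}dt'+C\rho^{1+2\alpha}\sum_{j<0}2^{j(r+d/2-2\beta)}\omega_j^N .$$
The integral is at most $\rho(t)^{\alpha'-\sigma_*}\int_0^\infty\rho^{1+2\alpha+\sigma_*-\alpha'}dt'\le C\rho^{\alpha'-\sigma_*}$. Since $\frac d2>2\beta$, the first sum is $o(\rho^{r+\sigma_*+\kappa})$ by \eqref{fast} with $l=2$, and the second term is $O(\rho^{r+\sigma_*+2\alpha})$. Thus
\begin{equation}\label{w2}
[(I-\cP)w]_r=o(\rho^{r+\alpha'+\kappa}).
\end{equation}

We have shown that $(H_\alpha)$ implies $(H_{\min\{\sigma,3\alpha/2\}})$. Starting from Proposition \ref{prop3}, we reach $(H_\sigma)$ in finitely many steps. The other assertions follow from \eqref{w1} and \eqref{w2} with $\alpha=\sigma$.
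\end{proof}

If $\sigma=\sigma_*$, then $\sigma\ge1$, and $\sigma\ge2$ when $\beta=0$. So $(H_{\sigma_*})$, \eqref{high} and \eqref{NL} give
\begin{equation}\label{qb}
\|q\|_{L^1}\le C\rho^3,\qquad \|\dD_j\cP(0,q)\|\le C_N2^{j\sigma_*}\rho^3\omega_j^N\quad(j<0).
\end{equation}
In particular $M$ is well defined. We can now identify the asymptotic profile. Let
$$Y(\xi)=\mathbf 1_{|\xi|\le2}\,\cP(\hat u_0,\hat\tau_0-M),$$
and let $z^\infty=(u^\infty,\tau^\infty)$ be the inverse Fourier transform of $e^{t\cL}Y$.

\begin{prop}\label{prop5}
For $r$ as in Theorem \ref{th2}, $\|\Lambda^r(z-z^\infty)\|=o(\rho^{r+\sigma})$. If $\beta<\frac12$ and $r+\sigma>\beta$, then $\|\Lambda^r(\tau-\tau^\infty)\|=o(\rho^{r+\sigma+\kappa})$.
\end{prop}
\begin{proof}
The blocks $j\ge0$ of $z^\infty$ decay exponentially. By \eqref{high}, Proposition \ref{prop4} and the last assertion of Lemma \ref{Lem3}, it suffices to prove that
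\begin{equation}\label{goal}
[\cP z-z^\infty]_r=o(\rho^{r+\sigma})\qquad\text{for all }r\ge0 .
\end{equation}
For $\sigma<\sigma_*$ this follows from \eqref{slow}.

Let $\sigma=\sigma_*$, and write $\cP\cN=-\cP(0,q)+f$. We claim that $\|f_j\|\le C_N2^{ja}\rho^{2\sigma_*}\omega_j^N$ for some $a>\sigma_*$ with $a\ge2$. If $\beta>0$, then $f$ consists of the transport terms, and $a=\frac d2+1$. If $\beta=0$, then \eqref{Pdef} shows that $\cP(\PP\dv(u\otimes u),0)=\mu_2\cP(0,u\otimes u)$, with $\mu_2=1-\mu_1$. Hence $f=\cP(0,\mu_1(u\otimes u)-u\cdot\nabla\tau)$, and we can take $a=\frac d2+2$. By \eqref{Duh} with $a'=\min\{a,3\sigma_*/2\}>\sigma_*$, the contribution of $f$ to $[\cP z]_r$ is $o(\rho^{r+\sigma_*})$.

Up to sign, the rest of $\cP z-z^\infty$ has, for $|\xi|\le2$, the Fourier transform
$$\int_0^te^{(t-t')\cL}\cP(0,\hat q(t',\xi))dt'-\int_0^\infty e^{t\cL}\cP(0,\hat q(t',0))dt' .$$
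Fix $T$ and let $t>T$. By \eqref{qb} and \eqref{Duh}, the times $t'>T$ in both integrals contribute at most $C\rho^{r+\sigma_*}\int_T^\infty\rho^3dt'$ to $[\cdot]_r$. By Lemmas \ref{Lem2} and \ref{Lem3}, the part with $t'\le T$ has modulus at most
$$C_Te^{-ct\lambda(\xi)}|\xi|^\kappa\int_0^T\big(|\hat q(t',\xi)-\hat q(t',0)|+|\xi||\hat q(t',0)|\big)dt' .$$
Since $q\in L^1((0,T)\times\R^d)$, the last integral is bounded and tends to $0$ as $\xi\to0$. This part therefore contributes $o(\rho^{r+\sigma_*})$. Letting $t\to\infty$ and then $T\to\infty$ proves \eqref{goal}.
\end{proof}

{\bf The proof of Theorem \ref{th2}:}
Let $\Gamma=|\hat u_0|+|\xi|^\kappa|\hat\tau_0-M|$. By \eqref{low}, $\int_{|\xi|\le\varrho}\Gamma^2d\xi\le C\varrho^{2\sigma}$ for $\varrho\le2$, and $|Y|\le C\Gamma$. Near the origin, $Y=Z$ if $\beta\ge\frac12$, and $|Y-(Z,0)|=o(1)\Gamma$ if $\beta<\frac12$, by \eqref{Pdef}. So replacing $Z$ by $Y$ changes the quantity in \eqref{star} by $o(1)$. Lemmas \ref{Lem2} and \ref{Lem3} give
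\begin{equation}\label{two}
e^{-Ct|\xi|^{2\gamma}}|Y|\le|e^{t\cL}Y|\le Ce^{-ct|\xi|^{2\gamma}}|Y| .
\end{equation}
Hence $\|\Lambda^rz^\infty\|\le C\rho^{r+\sigma}$ for all $r\ge0$.

For $L>1$ let $A_L=\{\rho/L\le|\xi|\le L\rho\}$. By \eqref{two} and dyadic summation, the complement of $A_L$ contributes at most $CL^{-2\sigma}\rho^{2r+2\sigma}$ to $\|\Lambda^rz^\infty\|^2$. On $A_L$ we have $|\xi|^r|e^{t\cL}Y|\approx\rho^r|Y|$, with constants depending on $L$. It follows that $\liminf\rho^{-r-\sigma}\|\Lambda^rz^\infty\|>0$ if and only if
$$\liminf_{\rho\to0}\rho^{-2\sigma}\int_{A_L}|Y|^2d\xi>0\quad\text{for some }L .$$
This is equivalent to \eqref{star}, because $\int_{|\xi|\le\rho/L}|Y|^2d\xi\le CL^{-2\sigma}\rho^{2\sigma}$. If the quantity in \eqref{star} tends to $0$, the same splitting gives $\|\Lambda^rz^\infty\|=o(\rho^{r+\sigma})$.

For $\beta<\frac12$, Lemma \ref{Lem3} gives $\|\Lambda^r\tau^\infty\|\approx\|\Lambda^{r+\kappa}z^\infty\|$. Thus all the assertions hold for $z^\infty$, and Proposition \ref{prop5} transfers them to $z$.
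\hfill$\Box$

\medskip
{\bf The proof of Theorem \ref{th3}:}
(i) Since $\hat u_0$ is Lipschitz and $\xi\cdot\hat u_0=0$, we have $|\hat u_0|\le C|\xi|$. Also $\hat\tau_0$ is bounded and continuous. So \eqref{low} holds with $\sigma=\sigma_*$, and as $\xi\to0$,
$$Z=(0,M_\infty)+o(1)\quad(\beta\ge\tfrac12),\qquad Z=|\xi|^\kappa(iPM_\infty n+o(1))\quad(0<\beta<\tfrac12).$$
The map $n\mapsto PM_\infty n$ vanishes identically if and only if $M_\infty$ is a multiple of $I$. This proves the criterion. Next, $\tr Q=2bD(u):\tau$ and $\frac d{dt}\|u\|^2=-2\langle D(u),\tau\rangle$. Since $\|u(t)\|\to0$, we get $\tr M=b\|u_0\|^2$, which is \eqref{trace}.

(ii) Fix a nonzero real radial $\phi\in C_c^\infty(\R^d\setminus\{0\})$. Define real fields $v,\theta$ by
$$\hat v=-i\phi\,n_1Pe_1,\qquad \hat\theta=\phi\,(I-2n\otimes n).$$
Let $M^\pm_\epsilon$ be the matrix $M$, with $\sigma=\sigma_*$, for the data $\epsilon(v,\pm\theta)$. Since $\hat z_0$ vanishes near the origin, it suffices to show that for small $\epsilon$ one of $M_\epsilon^\pm$ is not a multiple of $I$.

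For fixed $N$ and small $\epsilon$, \eqref{Y} needs no shift of the initial time. So $(H_{3/4})$ and \eqref{high} hold with constants $C\epsilon$ in any fixed bounded range of $r$ and $N$. This gives $\|Q(\nabla u,\tau)\|_{L^1}\le C\epsilon^2\rho^{5/2}$. If $\beta=0$, one step of the proof of Proposition \ref{prop4} with $r=0$, which uses only such a bounded range, gives $\|z\|\le C\epsilon\rho^{9/8}$. In all cases $\|q\|_{L^1}\le C\epsilon^2\rho^{9/4}$.

Moreover $\|\cN\|\le C\epsilon^2$. So for each $t$, $z(t)/\epsilon\to e^{t\cL}(v,\pm\theta)$ strongly in $L^2$ and weakly in $H^1$. By dominated convergence, the limit of $\epsilon^{-2}M^\pm_\epsilon$ is obtained by inserting this linear solution in $q$.

Since $P\hat\theta n=0$, we have $e^{t\cL}(0,\theta)=(0,e^{-t\Lambda^{2\beta}}\theta)$. The velocity of $e^{t\cL}(v,0)$ has Fourier transform $h(t,\xi)\hat v$, where $h''+|\xi|^{2\beta}h'+\frac12|\xi|^2h=0$, $h(0)=1$ and $h'(0)=0$. The Laplace transform gives
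$$\tilde h(\xi):=\int_0^\infty he^{-t|\xi|^{2\beta}}dt=\frac{4|\xi|^{2\beta}}{4|\xi|^{4\beta}+|\xi|^2}>0 .$$
By \eqref{Q}, $Q(y\otimes n,I-2n\otimes n)=2y\odot n$ for $y\perp n$. Plancherel's theorem now yields
$$\lim_{\epsilon\to0}\epsilon^{-2}(M_\epsilon^+-M_\epsilon^-)=4(2\pi)^{-d}\int\tilde h\,|\xi|\phi^2\,n_1(Pe_1)\odot n\,d\xi .$$
This matrix has trace zero. Its $(1,1)$ entry is positive, since that of $n_1(Pe_1)\odot n$ is $n_1^2(1-n_1^2)$. So it is not a multiple of $I$, and the claim follows.
\hfill$\Box$

\section{Nonexistence for large data with $0\le\beta<1$}
A large stress can make the square of the shear wave speed negative. For models without diffusion this is the Hadamard instability studied by Joseph and Saut \cite{JS}. We show that diffusion with $\beta<1$ does not remove it, so that the existence of a solution forces extra regularity of the data. This way of proving nonexistence is in the spirit of M\'etivier \cite{Met1}.

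\medskip
{\bf The proof of Theorem \ref{th4}:}

\emph{The unstable mode.} Let $a=a_*e_1\otimes e_1$ and $m(n)=a_*(b_+-n_1^2)-\frac12$. By \eqref{acoustic},
\begin{equation}\label{mm}
e_1\cdot P\big(y\odot n-Q(y\otimes n,a)\big)n=-m(n)y_1\qquad(y\perp n).
\end{equation}
Choose a unit vector $n^*$ with $(n_1^*)^2\notin\{1,b_+\}$, and then $a_*\in\R$ with $m(n^*)>0$. Fix a nonzero real even $\chi\in C_c^\infty(\{\frac43<|\xi|<\frac32\})$ such that $m>0$ and $n_1^2<1$ on its support.

Where $m>0$, let $\nu(\xi)$ be the positive root of $\nu(\nu+|\xi|^{2\beta})=m|\xi|^2$, and define
$$\ell(\xi)(f,g)=e_1\cdot P\Big(f+\frac{i\nu}{m|\xi|^2}\,g\xi\Big),\qquad \cL_a(v,\theta)=\cL(v,\theta)-(0,Q(\nabla v,a)).$$
By \eqref{mm}, under the flow of $\cL_a$ the quantities $f_1=e_1\cdot f$ and $\psi=ie_1\cdot Pg\xi$ obey $f_1'=\psi$ and $\psi'=m|\xi|^2f_1-|\xi|^{2\beta}\psi$. Hence $\ell\cL_a=\nu\ell$.

For $j\ge1$ put $\nu_j=\min\{2^j,4^{(1-\beta)j}\}$, which grows exponentially because $\beta<1$. The formula
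$$\nu=\frac{2m|\xi|^2}{|\xi|^{2\beta}+\sqrt{|\xi|^{4\beta}+4m|\xi|^2}}$$
shows that $\nu(2^j\cdot)/\nu_j$ is bounded in $C^1$, and bounded below by a positive constant, on $\operatorname{supp}\chi$, uniformly in $j$.

Let $L_{j,t}$ be the multiplier with symbol $\chi(2^{-j}\xi)e^{-t\nu}\ell$. Let $k^u$ and $k^\tau$ be the parts of its kernel acting on the velocity and on the stress. By Plancherel's theorem,
\begin{equation}\label{ker}
\|(1+2^j|x|)k^u\|+2^j\nu_j^{-1}\|(1+2^j|x|)k^\tau\|\le C2^{jd/2}e^{-c\nu_jt}.
\end{equation}

\emph{The data.} Take any $\tau_0\in C_c^\infty$ with $\tau_0(0)=a$, and for $\epsilon>0$ let
$$\hat u_0=\epsilon\sum_{j\ge1}j^{-1}2^{-j(s+d/2)}\chi(2^{-j}\xi)Pe_1 .$$
Then $u_0$ is real and divergence free, and $\|u_0\|_{H^s\cap L^1}\le C\epsilon$. Since $\chi\varphi=\chi$ and $\hat\tau_0$ decays rapidly, for large $j$ we have
\begin{equation}\label{I0}
|(L_{j,0}\dD_jz_0)(0)|\ge c\epsilon j^{-1}2^{j(d/2-s)} .
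\end{equation}

\emph{The contradiction.} Suppose that $z\in L^\infty(0,T;H^s)$ solves \eqref{eq1}, with $T\le1$. Constants may now depend on $z$. We have $\nabla z\in L^\infty_{t,x}$ and $\partial_tz\in L^\infty(0,T;L^2)$. By interpolation, $z$ is H\"older continuous in time with values in $L^\infty$, with exponent $\vartheta=1-\frac d{2s}$. Let $X'(t)=u(t,X(t))$ with $X(0)=0$. Then
\begin{equation}\label{frz}
|u(t,x)-X'(t)|\le C|x-X(t)|,\qquad |\tau(t,x)-a|\le C(t^\vartheta+|x-X(t)|).
\end{equation}
Applying $\dD_j$ to \eqref{eq1}, we obtain
$$(\partial_t+X'\cdot\nabla-\cL_a)z_j=(\PP R^u,R^\tau)-(0,Q(\nabla u_j,\tau-a)).$$
Here $R=(R^u,R^\tau)$ is the sum of $-(u-X')\cdot\nabla z_j$ and of commutators of the form $[\dD_j,z]\nabla z$. Let $\zeta=1+2^j|x-X(t)|$. By \eqref{com1}, \eqref{frz} and $\|z_k\|\le C2^{-ks}$,
\begin{equation}\label{RR}
\|\zeta^{-1}R\|\le C2^{-js},\qquad \|\zeta^{-1}Q(\nabla u_j,\tau-a)\|\le C2^{-js}(1+2^jt^\vartheta).
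\end{equation}

Set $I_j(t)=(L_{j,t}z_j(t))(X(t))$. Since $\ell\cL_a=\nu\ell$, the derivative $I_j'$ is the value of $L_{j,t}(\partial_t+X'\cdot\nabla-\cL_a)z_j$ at $X(t)$. The projector in front of $R^u$ can be dropped, because $\ell$ already contains $P$. From \eqref{ker}, \eqref{RR}, $\nu_j\le2^j$ and the Cauchy-Schwarz inequality,
$$|I_j'(t)|\le C2^{j(d/2-s)}e^{-c\nu_jt}(1+\nu_jt^\vartheta),\qquad |I_j(T)|\le C2^{j(d/2-s)}e^{-c\nu_jT}.$$
Integration over $[0,T]$ gives $|I_j(0)|\le C2^{j(d/2-s)}\nu_j^{-\vartheta}$. For large $j$ this contradicts \eqref{I0}.
\hfill$\Box$

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
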